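# Cyclic Queries Stay Superlinear When Composition Is Free

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of information flows (LIF) builds computations from binary relations, with composition as its central operator. We prove unconditional lower bounds on the size of the relations that such computations must produce. A computation may use arbitrary built-in relations, may take $o(\log N/\log\log N)$ steps on inputs of size $N$, and pays for a composition only the size of its result. This covers CRCW PRAMs with that running time and an ideal oracle for Boolean matrix multiplication.

Our first result is a dichotomy. A Boolean union of conjunctive queries has almost linear cost exactly when it is equivalent to a union of acyclic ones. Our second result is that exhaustive search is essentially optimal for $k$-cliques in $h$-uniform hypergraphs, for all $k>h\ge 6$. We deduce that, for $m\ge2$, LIF with $m$ variables misses a conjunctive query with $2m+1$ variables, whatever relations are built in.

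## 1 Introduction

The Logic of Information Flows [1, 22] describes a system by connecting modules, each of which denotes a binary relation on valuations. Its long-term aim is to identify logical means that support efficient computation. Aamer, Bogaerts, Surinx, Ternovska and Van den Bussche [1] showed that composition has a special place among these means. With $m\ge2$ variables, LIF without composition lies in the $2m$-variable fragment of first-order logic, whereas LIF with composition detects cliques of size $3m$.

Composition has the same standing in query evaluation, where it is called Boolean matrix multiplication. Acyclic conjunctive queries are answered in linear time by semijoins [23], and matrix multiplication speeds up many cyclic ones [4, 6]. It is believed that no such speed-up makes a cyclic query linear, and that none helps with hypercliques. The known dichotomy for linear time [10] rests on hypotheses of this kind.

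We prove both beliefs for computations that take few parallel steps and use composition as a black box. The box is as good as it could be: it costs only the size of its answer. We call these computations *shallow plans*, and obtain the following results.

1. A Boolean union of conjunctive queries either has shallow plans of linear cost, or needs cost $N^{1+\Omega(1)}$. The first case occurs exactly when the query is equivalent to a union of acyclic ones.
2. Triangle detection on $N$ edges needs cost $N^{7/6-o(1)}$. On a PRAM without the oracle, it needs work $N^{4/3-o(1)}$.
3. For $k>h\ge6$, detecting a $k$-clique in an $h$-uniform hypergraph on $n$ vertices needs cost $n^{k-o(1)}$. This exponent is optimal.
4. Tarski and Givant [21] showed that the calculus of relations, which corresponds to $m=1$, captures three-variable logic. For every $m\ge2$ the analogous statement fails already at $2m+1$ variables, even with order and arithmetic.

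The proofs follow Rossman's planting method [19], in the polynomial form given by Chukhin [11] and Lin [16]. We add three things. We trace a monomial through a whole composition without paying for its witnesses. We plant into random databases that have many solutions, after deleting a fact from each solution. Finally, one composition can combine all three edges of a triangle, and we give a separate argument for that case.

Section 2 defines plans and Section 3 states the theorems. Sections 4–6 prove them, and Section 7 applies them to LIF. Sections 8 and 9 cover earlier work and open questions.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. Queries are fixed, so hidden constants may depend on them. An *input of size $N$* is an array of $N$ cells. Each cell is empty or holds one fact $R(\bar c)$ with values in $[N]$.

### 2.1 Plans

A *plan* for inputs of size $N$ works with binary relations on a finite universe $U$, which includes the cell numbers and the possible facts. It starts from
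$$X_0=\{(i,t)\mid \text{cell $i$ holds the fact $t$}\}$$
and computes relations $X_1,\dots,X_\ell$. Each of these has one of the forms
$$Y\cup Z,\qquad Y-Z,\qquad Y\mathbin{;}Z,\qquad \varphi(Y).$$
The operands are earlier relations or *built-in* relations, that is, arbitrary relations that do not depend on the input. The composition $Y\mathbin{;}Z$ consists of the pairs $(u,v)$ that have a *witness* $c$ with $(u,c)\in Y$ and $(c,v)\in Z$. The *relabeling* $\varphi(Y)$ is the image of $Y$ under an arbitrary fixed map $\varphi:U^2\to U^2$.

The plan accepts if a designated pair belongs to $X_\ell$. Its *cost* is the maximum, over all inputs, of $|X_0|+\dots+|X_\ell|$. Built-in relations and witnesses are not counted.

The universe can contain tuples. Relabeling therefore provides projection, arithmetic and hashing, and difference with a built-in relation provides selection. A join followed by a projection costs only the size of its operands and its final result.

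**Definition 2.1.** A family of plans, one for each $N$, is *shallow* if $|U|=N^{O(1)}$ and $\ell=o(\log N/\log\log N)$. A plan is *flat* if each of its compositions either has a built-in operand or, on every input, has at most one witness for each pair.

The *exponent* $\mathrm{ex}(Q)$ of a Boolean query $Q$ is the infimum of the $\alpha$ for which some shallow family decides $Q$ at cost $O(N^\alpha)$. Allowing only flat plans gives $\mathrm{ex}_{\mathrm{flat}}(Q)$. No uniformity is required.

A semijoin can be done by a flat plan at linear cost. Relabel the first relation to pairs (item, key), relabel the second to pairs (key, key), and compose.

### 2.2 Queries

Our conjunctive queries are Boolean and have no constants. Such a query is *acyclic* if it has a join tree. Each is equivalent to a *core*, a query whose endomorphisms are all automorphisms.

For $k>h\ge2$, the *hyperclique query* is
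$$\mathrm{HC}_{k,h}:=\exists x_1\dots\exists x_k\bigwedge_{H\subseteq[k],\ |H|=h}R_H\bigl((x_i)_{i\in H}\bigr).$$
The *simplex query*, also known as the Loomis–Whitney query, is $\mathrm S_r:=\mathrm{HC}_{r,r-1}$. We write $R_i$ for its relation that omits $x_i$. Thus $\mathrm S_3$ is the triangle query.

### 2.3 Parallel Machines

We use priority CRCW PRAMs with polynomially many processors. Words, addresses and processor states have $O(\log N)$ bits, and the transition functions are arbitrary. Memory outside the input is initially zero.

A *PRAM with composition* views three fixed memory regions as Boolean matrices of polynomial dimension. It has an instruction that, in one step, replaces the third by the product of the first two. Its *work* is the number of processor steps plus the number of ones in these products. By placing blocks along the diagonal, it can perform many rectangular products at once.

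**Proposition 2.2.** *A PRAM with composition that uses time $T$ and work $W$ is simulated by plans with polynomial universe, length $O(T)$ and cost $O((N+W)T\log N)$. If the extra instruction is not used, the plans are flat.*

*Proof.* We maintain the relation between addresses and their nonzero contents, and the relation between processors and their states.

To read, relabel each pair (processor, state) to ((processor, state), address) and compose with the memory. Witnesses are unique. The processors that get no answer are found by a difference, and they read zero. Selections and relabelings give the new states and the write requests.

To resolve conflicts, use built-in relations to attach two lists to the request of processor $q$ for address $a$. Both consist of $O(\log N)$ pairs $(a,J)$, with $J$ a dyadic interval. The first list has the intervals that contain $q$. The second has intervals that partition the numbers below $q$. A request loses exactly when a member of its second list occurs in some first list. This test and the removal of overwritten contents take a constant number of semijoins and differences.

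The extra instruction is one composition, with selections and relabelings before and after it. All relations have size $O((N+W)\log N)$. ∎

## 3 The Cost of Conjunctive Queries

We begin with the simplex queries, to which all other cyclic queries will be related.

**Theorem 3.1 (Simplex Theorem).** *We have*
$$\mathrm{ex}(\mathrm S_3)\ge\frac76,\qquad \mathrm{ex}(\mathrm S_r)\ge1+\frac{r-3}{r(r-2)}\quad(r\ge4),\qquad \mathrm{ex}_{\mathrm{flat}}(\mathrm S_r)\ge1+\frac1r\quad(r\ge3).$$
*These bounds hold already on inputs with values in $[n]$ and size $N=\Theta(n^{r-1-1/(r-1)})$.*

*Proof.* See Section 4. ∎

For larger arities we can determine the exponent exactly in terms of the domain size. Extending every relation to $k$-tuples and intersecting the results decides $\mathrm{HC}_{k,h}$ at cost $O(n^k)$. Composition cannot improve on this.

**Theorem 3.2 (Hyperclique Theorem).** *Let $k>h\ge6$. Every shallow family that decides $\mathrm{HC}_{k,h}$ on inputs with values in $[n]$ and size $\binom kh n^h$ has cost at least $n^{k-o(1)}$.*

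*Proof.* See Section 5. ∎

In particular $\mathrm{ex}(\mathrm{HC}_{k,h})\ge k/h$, which is the exponent of the largest possible size of the full join [8]. Our main result follows.

**Theorem 3.3 (Dichotomy Theorem).** *Let $Q$ be a union of conjunctive queries, each with at most $v$ variables.*

1. *If $Q$ is equivalent to a union of acyclic conjunctive queries, then it has flat plans of constant length and cost $O(N)$.*
2. *Otherwise, $\mathrm{ex}(Q)\ge1+1/(2v)$ and $\mathrm{ex}_{\mathrm{flat}}(Q)\ge1+1/v$.*

*Proof.* See Section 6. ∎

**Corollary 3.4.** *For a union $Q$ of conjunctive queries, the following are equivalent.*

1. *$Q$ is equivalent to a union of acyclic conjunctive queries.*
2. *A PRAM decides $Q$ in constant time and linear work.*
3. *For every $\varepsilon>0$, a PRAM with composition decides $Q$ in time $o(\log N/\log\log N)$ and work $O(N^{1+\varepsilon})$.*

*Proof.* A PRAM performs a semijoin in constant time by using keys as addresses, so (1) implies (2) by [23]. Clearly (2) implies (3). Proposition 2.2 and Theorem 3.3 show that (3) implies (1). ∎

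## 4 Simplex Theorem Proof

We first prove two lemmas that are also used in Section 5. Fix a shallow family. The input size $N$ is polynomially related to a parameter $n\to\infty$. Let $C$ be the cost of the plan for size $N$. We may assume $C\ge N$, since our lower bounds are superlinear.

An *entry* of the plan is a Boolean function of the input of the form "$(u,v)\in X_i$". The output is an entry. Each entry $f$ with $i>0$ is a disjunction
$$f=T_1\vee\dots\vee T_q$$
of *terms*. A term is a product of at most two factors, each an earlier entry, a negated earlier entry, or a constant. A composition has one term per possible witness, and a difference has a single term. For unions and relabelings, each term has one factor.

Put $P_0=0$ and $P_j=T_1\vee\dots\vee T_j$. The *first-witness functions* of $f$ are
$$F_{f,j}:=P_j-P_{j-1}=T_j\,(1-P_{j-1}).$$
They sum to $f$. Hence, on every input,
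$$\sum_f f\le C\qquad\text{and}\qquad\sum_{f,j}F_{f,j}\le C.\tag{1}$$

Call a Boolean function *simple* if it has an unbounded fan-in AND/OR/NOT circuit of size $n^{O(1)}$ and depth $o(\log n/\log\log n)$. These bounds are always understood to be common to all functions under discussion. There are polynomially many entries and first-witness functions, and all of them are simple.

### 4.1 Sensitivity

Let $\omega=(\omega_e)_{e\in E}$ have polynomially many independent coordinates, each generated from its own block of $O(\log n)$ uniform bits. Let $\omega'$ be an independent copy. Write $\omega[B]$ for $\omega$ with the coordinates in $B$ taken from $\omega'$. For $A\subseteq E$, define
$$\Delta_Ag:=\sum_{B\subseteq A}(-1)^{|A-B|}\,g(\omega[B]).$$

**Lemma 4.1.** *Let $j\ge1$ be fixed, and let $g(\omega)$ be a simple function of the underlying bits. Then*
$$\sum_{|A|=j}\Pr[\Delta_Ag\ne0]\ \le\ n^{o(1)}\,\mathbb E g+n^{-\omega(1)}.$$

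*Proof.* Expand $g=\sum_L\hat g(L)\chi_L$ in the Fourier basis of the bits. The function $\Delta_A\chi_L$ vanishes unless $L$ meets the block of every $e\in A$. For fixed $A$, the nonvanishing functions $\Delta_A\chi_L$ are orthogonal and have squared norm $2^j$. Since $\Delta_Ag$ is an integer,
$$\sum_{|A|=j}\Pr[\Delta_Ag\ne0]\le\sum_{|A|=j}\mathbb E(\Delta_Ag)^2\le2^j\sum_L|L|^j\,\hat g(L)^2.$$

Linial, Mansour and Nisan [18] proved that a function with a circuit of size $M$ and depth $d$ satisfies
$$\sum_{|L|>t}\hat g(L)^2\le2M\cdot2^{-t^{1/d}/20}.$$
Take $t=\lceil20\log^2n\rceil^d$, which is $n^{o(1)}$. The sets with $|L|>t$ contribute $n^{-\omega(1)}$. By Parseval's identity, the others contribute at most $(2t)^j\,\mathbb Eg$. ∎

The factor $\mathbb Eg$ lets us sum the lemma over all first-witness functions and, by (1), pay only $C$.

### 4.2 Tracing

Let $I$ be a fixed finite set. A *cube* is a family $(D_s)_{s\subseteq I}$ of inputs. On a cube, a function $g$ of the input becomes a multilinear polynomial in the indicators $s_i$ of $i\in s$. The coefficient of the monomial $S\subseteq I$ is
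$$\partial_Sg=\sum_{s\subseteq S}(-1)^{|S-s|}\,g(D_s).$$
Fix a nonempty family of subsets of $I$, closed under subsets, and call its members *small*. We say that $g$ is *tame* if all its monomials are small.

**Lemma 4.2.** *Suppose that all entries of $X_0$ are tame and the output is not. Let $f$ be the first entry that is not tame. Then there are $j$ and $S$ such that $P_{j-1}$ is tame, $\partial_SF_{f,j}\ne0$, and $S$ is a union of three small sets but is not small. For a flat plan, two small sets suffice.*

*Proof.* Take the least $j$ for which $P_j$ is not tame. Then $F_{f,j}=P_j-P_{j-1}$ has a monomial $S$ that is not small. But $F_{f,j}=T_j(1-P_{j-1})$ is a product of at most three tame functions, and each monomial of a product is a union of monomials of the factors.

Three nonconstant factors arise only in a composition without a built-in operand. In a flat plan such a composition has unique witnesses, so $F_{f,j}=T_j$. ∎

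### 4.3 The Hard Inputs

Let $p$ be the largest power of $1/2$ with $np^{r-1}\le1/8$. Let $E$ be the set of all possible facts of $R_1,\dots,R_r$ over $[n]$. Choose $\omega\in\{0,1\}^E$ by *selecting* each fact independently with probability $p$.

Divide the possible facts of each relation into *buckets* of size $\lfloor1/(8rp)\rfloor$, allowing one smaller bucket per relation. Give each bucket one cell. The number of cells is
$$N=\Theta(n^{r-1}p)=\Theta(n^{r-1-1/(r-1)}).$$

A fact of $R_r$ is *blocked* if it is part of a solution of $\mathrm S_r$ consisting of selected facts. The input $D(\omega)$ contains a fact if it is the only selected fact in its bucket and is not blocked. Thus $D(\omega)$ never satisfies $\mathrm S_r$. The map $\omega\mapsto D(\omega)$ has circuits of polynomial size and constant depth.

Choose $a\in[n]^r$ uniformly, and let $e_i$ be the fact of $R_i$ obtained by omitting $a_i$. For $s\subseteq[r]$, obtain $\omega^s$ from $\omega$ by also selecting $e_i$ for every $i\in s$. Put $D_s=D(\omega^s)$, except that for $s=[r]$ we exempt $e_r$ from blocking. The small sets are those with at most one element.

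**Lemma 4.3.** *With probability at least $3/4$, this cube satisfies the hypothesis of Lemma 4.2.*

*Proof.* Each of the following conditions on $\omega$ fails with probability at most $1/8$.

- No fact is selected in the buckets of $e_1,\dots,e_r$.
- There is no $z\ne a_r$ such that the facts of $(a_1,\dots,a_{r-1},z)$ in $R_1,\dots,R_{r-1}$ are all selected.

Assume both. Then $e_i$ belongs to $D_s$ exactly when $i\in s$, and the other facts in its bucket are always absent. So the output is $s_1\cdots s_r$, which is not tame.

Any remaining fact $e$ can depend on $s$ only through blocking. In that case $e$ is a fact of $R_r$ different from $e_r$. A solution through $e$ can contain $e_i$, for $i<r$, only if $e$ agrees with $a$ in every position except possibly $i$. If this held for two values of $i$, we would have $e=e_r$. Hence each entry of $X_0$ depends on at most one $s_i$. ∎

Put $m_1=n^{r-1}p$, and $m_j=n^rp^j$ for $2\le j<r$.

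**Lemma 4.4.** *Let $\mathcal G$ be a polynomial-size collection of simple functions whose sum is at most $W$ on every input. Let $1\le j<r$. The expected number of pairs $(g,S)$ with $g\in\mathcal G$, $|S|=j$ and $\partial_Sg\ne0$ is at most $n^{o(1)}W/m_j+o(1)$.*

*Proof.* Fix $S$ and let $A=\{e_i\mid i\in S\}$. Since $S\ne[r]$, the exemption does not affect $\partial_Sg$. So $\partial_Sg$ is distributed as $\Delta_A(g\circ D)$, conditioned on $\omega'$ selecting all of $A$. This condition has probability $p^j$.

The set $A$ is uniform among $n^{r-1}$ sets if $j=1$. It is uniform among $n^r$ sets if $j\ge2$, because two of the $e_i$ determine $a$. Lemma 4.1 gives
$$\Pr[\partial_Sg\ne0]\le n^{o(1)}\,\mathbb E(g\circ D)/m_j+n^{-\omega(1)}.$$
Now sum over $g$ and $S$. ∎

### 4.4 Flat Plans, and Simplices with $r\ge4$

For a flat plan, Lemmas 4.2 and 4.3 show that, with probability at least $3/4$, some first-witness function has a monomial of degree two. Lemma 4.4 and (1) yield
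$$C\ge n^{-o(1)}m_2=n^{r-2/(r-1)-o(1)}=N^{1+1/r-o(1)}.$$

For a general plan the degree is two or three. If $r\ge4$, Lemma 4.4 covers both, and
$$C\ge n^{-o(1)}m_3=n^{r-3/(r-1)-o(1)}=N^{1+\frac{r-3}{r(r-2)}-o(1)}.\tag{2}$$

### 4.5 The Triangle

Let $r=3$. Lemma 4.4 now says nothing about degree three. Such a monomial can arise when one planted edge destroys all witnesses of an entry, while the other two create a new witness. We use the fact that a single edge cannot destroy many witnesses.

Apply Lemma 4.4 with $j=1$ to the entries. By Markov's inequality, there is a positive integer $K\le n^{o(1)}C/m_1$ such that, with probability at least $7/8$, at most $K$ entries have a monomial of degree one.

Independently of the cube, give each element of $U$ a uniformly random color from $[16K]$. A term of a composition inherits the color of its witness. For an entry $f$ of a composition, let $F'_{f,j}$ say that $T_j$ is the first true term of its color. For every coloring these functions are simple, and
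$$\sum_{f,j}F'_{f,j}\le16K\sum_ff\le16KC.\tag{3}$$

We **claim** that, with probability at least $1/2$, some $F_{f,j}$ or $F'_{f,j}$ has a monomial of degree two.

With probability at least $5/8$, both the conclusion of Lemma 4.3 and the bound $K$ hold. Fix such a cube, and take $f,j,S$ from Lemma 4.2. If $|S|=2$, we are done. Otherwise $T_j(1-P_{j-1})$ has degree three. Since $P_{j-1}$ and the earlier entries have degree at most one, $f$ belongs to a composition and $T_j$ has degree exactly two.

No term of $f$ is identically one on the cube, since $f$ is not constant. So every term that is not identically zero has a nonconstant factor. That factor is an earlier, hence tame, entry, and it has a monomial of degree one. An entry is a factor of at most two terms of $f$: once on the left and once on the right. Therefore at most $2K$ terms of $f$ are not identically zero.

With probability at least $7/8$, none of these other than $T_j$ has the color of $T_j$. Then $F'_{f,j}=T_j$ on the whole cube. As $\frac58\cdot\frac78>\frac12$, the claim follows.

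Apply Lemma 4.4 for each coloring, using (1) and (3). We obtain
$$\tfrac12\le n^{o(1)}KC/m_2+o(1).$$
Hence $C^2\ge n^{-o(1)}m_1m_2=n^{7/2-o(1)}$. Since $N=\Theta(n^{3/2})$, this is $C\ge N^{7/6-o(1)}$, and Theorem 3.1 is proved. ∎

## 5 Hyperclique Theorem Proof

We plant a zero sum among weights on triples of vertices. The squaring technique of [2, 3] turns this sum into a hyperclique.

### 5.1 From Weights to Hyperedges

Let $I$ be the set of three-element subsets of $[k]$, and let $q=|I|$. Fix $\delta>0$. Let $B$ be the least power of two that is at least $n^\delta$, and let $t=\lceil(k+1)/\delta\rceil$. For each $J\in I$ and $b\in[n]^J$, choose an independent uniform weight
$$\omega_{J,b}\in\{0,\dots,B-1\}^t.$$

A tuple $a\in[n]^k$ has the $q$ weights $w_J=\omega_{J,a|_J}$. We call these weights, and the tuple $a$, *balanced* if $\sum_Jw_J=Bc$ for an integer vector $c$. The probability that some tuple is balanced is at most $n^k/B^t\le1/n$.

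The *type* of a balanced family of weights consists of $c$ and all the integers $\langle w_J,w_{J'}\rangle$ and $\langle w_J,c\rangle$. As $t$ is constant, there are $O(1)$ choices for $c$ and $O(n^{3q^2\delta})$ types.

For a type $\tau$, we define an input $D^\tau(\omega)$ with one cell for each possible fact. It contains $R_H(b)$ if, for all $J,J'\subseteq H$, the weights of $b$ give the inner products that $\tau$ prescribes. Each fact depends on $O(\log n)$ bits of $\omega$, and so has a polynomial-size DNF.

Since $h\ge6$, any two triples lie in a common $H$. A solution of $\mathrm{HC}_{k,h}$ in $D^\tau(\omega)$ therefore has all the prescribed inner products. These determine
$$\Bigl\|\sum_Jw_J-Bc\Bigr\|^2,$$
which is zero for the family that defined $\tau$. So every solution is balanced. Conversely, every balanced tuple of type $\tau$ is a solution.

### 5.2 The Cube

Choose $a\in[n]^k$ uniformly. Independently, choose a uniform balanced family $(v_J)_{J\in I}$, and let $\tau$ be its type. Every proper subfamily of $(v_J)$ is independent and uniform.

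For $s\subseteq I$, obtain $\omega^s$ by replacing $\omega_{J,a|_J}$ with $v_J$ for each $J\in s$. Put $D_s=D^\tau(\omega^s)$. Call $S\subseteq I$ small if its triples do not cover $[k]$.

A fact of $R_H$ depends only on those $s_J$ with $J\subseteq H$. Since $h<k$, all entries of $X_0$ are tame.

For $s\ne I$, the weights $\omega^s$ are uniform. So, with probability $1-o(1)$, none of these inputs $D_s$ has a solution. The input $D_I$ has the solution $a$. The output is then $\prod_{J\in I}s_J$, which is not tame.

Lemma 4.2 now gives a first-witness function $F$ and a set $S=S_1\cup S_2\cup S_3$ such that $\partial_SF\ne0$, the triples of $S$ cover $[k]$, and the triples of each $S_i$ miss some index $j_i$. A triple that contains $j_1,j_2,j_3$ belongs to none of the $S_i$. Hence $S\ne I$.

### 5.3 The Count

Fix a type $\sigma$, a first-witness function $F$, and a set $S\ne I$ that covers $[k]$. Let $A=\{(J,a|_J)\mid J\in S\}$. This set determines $a$, so it is uniform among $n^k$ sets. The weights $v_J$ with $J\in S$ are an independent resampling of $A$. By Lemma 4.1,
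$$\Pr[\tau=\sigma\text{ and }\partial_SF\ne0]\le\Pr[\Delta_A(F\circ D^\sigma)\ne0]\le n^{-k+o(1)}\,\mathbb E(F\circ D^\sigma)+n^{-\omega(1)}.$$
Summing over $\sigma$, $F$ and $S$, and using (1), we get
$$1-o(1)\le n^{3q^2\delta-k+o(1)}\,C.$$
As $\delta>0$ was arbitrary, $C\ge n^{k-o(1)}$. ∎

## 6 Dichotomy Theorem Proof

An acyclic query is decided by a constant number of semijoins along its join tree [23]. This gives part (1).

For part (2), replace each disjunct of $Q$ by its core, and repeatedly delete a disjunct that implies another one. Some remaining disjunct $Q_0$ is cyclic, and no other remaining disjunct has a homomorphism to $Q_0$.

### 6.1 Finding a Simplex

Call two variables of $Q_0$ adjacent if they share an atom. By [9], a query is acyclic exactly when this graph is chordal and each of its cliques lies within an atom. We use this to find $r$ with $3\le r\le v$, and a partial map $\pi$ from the variables onto $[r]$, with three properties:

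- the image of the variables of each atom is a proper subset of $[r]$;
- every subset of size $r-1$ is such an image;
- each set $\pi^{-1}(i)$ is connected.

If some clique lies in no atom, take a minimal one and let $\pi$ number its variables. Otherwise there is a chordless cycle $y_1,\dots,y_l$ with $l\ge4$. An atom contains at most two of its variables, and these are consecutive. Take $r=3$, and let $\pi(y_j)=\min(j,3)$.

### 6.2 The Reduction

Let $D$ be an input for $\mathrm S_r$, with values and size as in Theorem 3.1. We construct a database $D'$ whose values are pairs (variable, number).

Consider an atom of $Q_0$ with image $J$. If $J=[r]-\{i\}$, call $b\in[n]^J$ *allowed* when $R_i(b)$ is in $D$. If $|J|\le r-2$, every $b\in[n]^J$ is allowed. For each allowed $b$, put into $D'$ the instance of the atom in which a variable $y$ becomes $(y,b_{\pi(y)})$, or $(y,0)$ if $\pi(y)$ is undefined.

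Since $n^{r-2}=O(N)$, this takes $O(N)$ cells. Selections, relabelings and unions compute $D'$ from $D$ in a constant number of steps, at cost $O(N)$.

A solution of $\mathrm S_r$ in $D$ clearly gives a solution of $Q_0$ in $D'$. Conversely, suppose that $D'$ satisfies $Q$. Taking first components is a homomorphism from $D'$ to $Q_0$, so the satisfied disjunct must be $Q_0$.

A homomorphism from $Q_0$ to $D'$, followed by this projection, is an automorphism of the core $Q_0$. After composing with its inverse, we may assume that each variable $y$ is sent to a pair with first component $y$. Every atom is then sent to one of its own instances. By connectedness, all variables in $\pi^{-1}(i)$ have the same second component $a_i$. The atoms with images of size $r-1$ show that $(a_1,\dots,a_r)$ is a solution in $D$.

Thus the bounds of Theorem 3.1 pass to $Q$. They are at least $1+1/(2r)$ in general and $1+1/r$ for flat plans, and $r\le v$. ∎

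## 7 Limits of Composition with Bounded Variables

We interpret LIF over finite domains $[n]$. With $m$ variables, an expression denotes a binary relation on the $n^m$ valuations. The operators of [1] are union, intersection, difference, composition, converse, selections and cylindrifications. We also allow *built-in modules*, whose interpretation depends only on $n$. An expression *defines* a Boolean query if its value is nonempty exactly when the query holds.

For $m=1$, the triangle query has the form $(R\mathbin{;}S)\cap T$. So composition yields the simplex on $2m+1$ variables. It does so for no larger $m$.

**Theorem 7.1.** *For $m\ge2$, no LIF expression with $m$ variables and arbitrary built-in modules defines $\mathrm S_{2m+1}$. For $m\ge3$, the same holds for $\mathrm{HC}_{2m+1,6}$, whose relations have arity six.*

*Proof.* We translate an expression into plans of constant length. For an atomic input module, relabel $X_0$ to pairs $(0,t)$, compose with the built-in relation that links a fact $t$ to the pairs of valuations it contributes, and relabel again. Converse is a relabeling. Intersections and selections are obtained from differences. A cylindrification is a composition with the built-in relation "agree outside the given variables".

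These plans have cost $O(N+n^{2m})$. On the inputs of Theorems 3.1 and 3.2, this is $O(n^{2m})$. By (2), however, $\mathrm S_{2m+1}$ needs cost $n^{2m+1-3/(2m)-o(1)}$, and $3/(2m)<1$. By Theorem 3.2, $\mathrm{HC}_{2m+1,6}$ needs cost $n^{2m+1-o(1)}$. ∎

In particular, the inclusion of $m$-variable LIF in $3m$-variable first-order logic [1] is strict for all $m\ge2$. The proof still applies if arbitrary relabelings are added as operators, or if an expression may be iterated for $o(\log n/\log\log n)$ rounds.

## 8 Related Work

The **dichotomy for linear time** combines Yannakakis's algorithm [23] with Brault-Baron's conditional lower bounds [10]. Reducing a simplex to a cyclic query, as in Section 6, is the standard step in that line of work. The hyperclique hypothesis is due to Lincoln, Vassilevska Williams and Williams [17]. For **constant-time PRAMs**, Keppeler, Schwentick and Spinrath [13] give work-efficient algorithms for acyclic queries and almost worst-case optimal algorithms for joins. Corollary 3.4 supplies a converse for Boolean queries.

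Lower bounds on **intermediate results** are known for relational algebra [14], for join-project plans [8], and for circuits over semirings [12]. These models do not combine negation, arbitrary built-in operations and free composition.

Our method comes from **constant-depth circuit complexity**. Rossman [19] introduced planting for cliques, and Amano [7] extended it to hypercliques, with exponent $k(1-O(\log h/h))$. Prefixes of gates appear in the work of Li, Razborov and Rossman [15]. Chukhin [11] traces monomials, bounds them by Fourier tails, and uses differences of prefixes to count gates instead of wires. Lin [16] uses a cube of resampled entries for planted sums. Lemmas 4.1 and 4.2 adapt these ideas, and we claim no novelty for that framework.

Those papers do not allow composition as a gate. Moreover, planting at the threshold density $p=1/n$ gives $m_2=m_1$ for a simplex, and hence no superlinear bound. Blocking, a form of the probabilistic deletion method, lets us work above the threshold. The encoding of sums by inner products in Section 5.1 is due to Abboud, Lewi and Williams [3] and, for hypergraphs, to Abboud, Bringmann, Dell and Nederlof [2].

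Sheffield, Vassilevska Williams and Xi [20] prove limits on **black-box reductions** between triangle problems, for reductions that must work for an arbitrary relation on weights. Our plans may be tailored to the query, and are restricted in their number of steps instead. The recent algorithms of Alman and Vassilevska Williams [5] modify the inside of an algebraic matrix multiplication algorithm, and lie outside our model.

## 9 Conclusion and Future Work

For shallow plans, free composition does not enlarge the class of unions of conjunctive queries with almost linear cost. It also gives no polynomial saving for hypercliques of uniformity at least six.

Two exponents remain open. For the triangle, our bound $7/6$ is below the value $4/3$ that the algorithm of Alon, Yuster and Zwick [6] reaches when products cost only their size. For hypercliques, our tight bound does not cover uniformities three, four and five.

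The results do not extend to general sequential algorithms. Lemma 4.1 fails for parity, so it says nothing about integer matrix products or unrestricted fixed points. A natural next question for LIF is whether Theorem 7.1, with its built-in modules, survives the addition of a fixed-point operator.
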